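\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\oo}{\mathfrak o}
\newcommand{\bs}{\backslash}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Waldspurger's formula via an Eisenstein period]
{Waldspurger's formula via the $\GL_2(E)$-period of an Eisenstein series on $\GL_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
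We give a short proof of Waldspurger's formula, with its exact constant,
for the period of a cusp form on $\PGL_2$ over the torus attached to a
quadratic extension $E/F$ of number fields. One Eisenstein series on
$\GL_4$ is integrated over $\GL_2(E)$. This subgroup has two orbits on the
Grassmannian of planes, and the poles of their contributions at $s=0$ must
cancel. The closed orbit contributes the square of the period. The open
orbit contributes the Petersson norm times an Euler product, whose factors
are Tate-type integrals at the bad places and elementary lattice sums at
the others.
\end{abstract}

\maketitle

\section{Introduction}

Waldspurger's formula evaluates the squared absolute value of a toric
period on $\PGL_2$ in terms of a central $L$-value. The original proof
\cite{Wal85}, streamlined in \cite[Chapter~2]{YZZ13}, goes through the
theta correspondence. Other proofs compare relative trace formulas
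\cite{Jac86,MaW09,Sak19}, and Wen \cite{Wen} uses a two-variable zeta
integral on a twelve-dimensional prehomogeneous space. Here we derive the
formula from one unfolding on a group of rank one, one local limit, and
one count of lattices.

Let $E=F(\delta)$, with $\delta^2=d_E\in F^\times$, be a quadratic field
extension of a number field $F$, and let $\eta$ be its quadratic
character. The basis $1,\delta$ embeds $E$ in $\mathrm M_2(F)$, and hence
$T=R_{E/F}\Gm/\Gm$ in $G=\PGL_2$. Write $[X]=X(F)\bs X(\A)$. Let $\pi$ be
an irreducible cuspidal automorphic representation of $G(\A)$, realized on
smooth cusp forms. For $\phi\in\pi$ set
\[
P_E(\phi)=\int_{[T]}\phi\,d\tau_T,\qquad
\langle\phi,\phi\rangle_{\mathrm{Tam}}=\int_{[G]}|\phi|^2\,d\tau_G,
\]
where $d\tau_T$ and $d\tau_G$ are the Tamagawa measures.

Our normalizations are those of \cite{Wen}. The letter $\Lambda$ denotes
an Euler product over all places, with no discriminant or conductor
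factor. We have $L(s,\pi_E)=L(s,\pi)L(s,\pi\otimes\eta)$, and
$L_v(s,\eta)=\zeta_{E_v}(s)/\zeta_v(s)$ at every place. Fix a nontrivial
character $\psi$ of $F\bs\A$. Let $dt_v$ be the quotient of
$\zeta_{E_v}(1)|x|_{E_v}^{-1}dx^{\mathrm{sd}}$ on $E_v^\times$ by
$\zeta_v(1)|z|_v^{-1}dz$ on $F_v^\times$, where the additive measures are
self-dual for $\psi_v\circ\mathrm{Tr}$ and $\psi_v$. Given an invariant
inner product on $\pi_v$, set
\[
\alpha_v^\#(\phi_v,\phi_v)
=\frac{L_v(1,\pi,\Ad)\,L_v(1,\eta)}{\zeta_v(2)\,L_v(\frac12,\pi_E)}
\int_{T(F_v)}\langle\pi_v(t)\phi_v,\phi_v\rangle_v\,dt_v .
\]

\begin{theorem}\label{thm:main}
If $\phi=\bigotimes_v\phi_v\in\pi$ is nonzero, then
\[
\frac{|P_E(\phi)|^2}{\langle\phi,\phi\rangle_{\mathrm{Tam}}}
=\frac12\cdot
\frac{\Lambda_F(2)\,\Lambda(\frac12,\pi_E)}
{\Lambda(1,\pi,\Ad)\,\Lambda(1,\eta)^2}
\prod_v\frac{\alpha_v^\#(\phi_v,\phi_v)}{\langle\phi_v,\phi_v\rangle_v},
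\]
and almost every factor of the product equals $1$.
\end{theorem}

\subsection*{Strategy of the proof}
From $\phi\otimes\bar\phi$ we build a section $f$ and an Eisenstein series
on $\GL_4$. We integrate the series over $[H]$, where
$H=\GL_2(E)/F^\times$, after subtracting its constant term above a height
$U$ in the cusp. The result $\mathcal I(s)$ is holomorphic at $s=0$, and
it unfolds to
\begin{equation}\label{eq:MS}
\mathcal I(s)=J(s)+\frac{U^s}{s}\,\cP(f)-\frac{U^{-s}}{s}\,\cP(M(s)f).
\end{equation}
Here $M(s)$ is the standard intertwining operator, while $J$ and $\cP$
come from the open and the closed orbit of $H$ on the Grassmannian. We
compute the residue of $J$ at $s=0$ twice.

\emph{First computation: the closed orbit.}
The number $\cP(f)$ is an explicit multiple of $|P_E(\phi)|^2$. Since
$M(0)=-1$, the residue is $-2\cP(f)$. This $2$ is the source of the
constant $\frac12$ in the theorem.

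\emph{Second computation: the open orbit.}
The stabilizer is a diagonal $\PGL_2$, so $J(s)$ is the Petersson norm
times an Euler product. The unramified factor is
$\zeta_v(2s)L_v(s+\frac12,\pi_E)/L_v(2s+1,\pi,\Ad)$.

\emph{Local analysis.}
At the remaining places we take $f$ compactly supported in the big cell.
The local factor is then a Mellin integral over $E_v^\times$, weighted by
the matrix coefficient of $\phi_v$. Its leading term as $s\to0^+$ is the
local toric period, by dominated convergence. One argument covers all
places and all $\pi_v$.

\subsection*{Relation to earlier work}
Identities such as \eqref{eq:MS} go back to Jacquet, Lapid and Rogawski
\cite{JLR99}, in whose terminology $J(s)$ is an intertwining period. The
closest work to ours is that of Matringe, Offen and Yang \cite{MOY}. They
use \eqref{eq:MS} for a class of symmetric pairs containing ours, and
deduce Waldspurger's nonvanishing criterion, among much else, from the
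orders of the poles of the local intertwining periods. The unramified
factor is also known in greater generality \cite{SX24}.

From \cite{Wen} we take the idea that the exact formula follows from two
computations of a residue attached to this Eisenstein series. The roles of
$M(0)=-1$, of the pole of $\zeta(2s)$ at $0$, and of a local residue
identity all appear there. What we add is the direct evaluation of the
local leading term in Section~\ref{sec:local} and the lattice count in
Section~\ref{sec:unramified}. With these, \eqref{eq:MS} gives the exact
formula, and the prehomogeneous space and the second variable are not
needed. No result of \cite{JLR99,MOY,SX24,Wen} is used below.

The theta proof requires the Weil representation for similitude groups,
the Shimizu lifting with its exact normalization, the Siegel--Weil formula
for the norm form of $E$, and the Rankin--Selberg integral for
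$L(s,\pi_E)$. The trace formula proofs require transfer, a fundamental
lemma, a separation of spectra, and a local character identity. We use
none of these, nor the uniqueness or existence theorems for local toric
functionals. In exchange we quote two classical facts about Eisenstein
series on $\GL_4$, namely (S1) and (S2) of \S\ref{subsec:inputs}. Neither
involves $E$, a toric period, or a central $L$-value.

\subsection*{Organization}
Section~\ref{sec:orbits} describes the orbits and fixes measures.
Sections~\ref{sec:first} and~\ref{sec:second} treat the closed and the
open orbit. Sections~\ref{sec:local} and~\ref{sec:unramified} compute the
local factors, and Section~\ref{sec:proof} concludes.

\section{The subgroup $\GL_2(E)$ and its two orbits}\label{sec:orbits}

\subsection{Orbits and stabilizers}
Let $j\in\mathrm M_2(F)$ be the matrix of the conjugation of $E$. Then
$j^2=1$, $jx=\bar xj$ for $x\in E$, and $\mathrm M_2(F)=E\oplus Ej$. On
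$E$ the determinant is the norm. In $2\times2$ blocks, put
\[
m(A,D)=\begin{pmatrix}A&0\\0&D\end{pmatrix},\qquad
\bar n(X)=\begin{pmatrix}1&0\\X&1\end{pmatrix},\qquad
\xi=\begin{pmatrix}\delta&-\delta\\1&1\end{pmatrix}.
\]
Let $P=MN\subset\GL_4$ be the block upper triangular subgroup. Locally and
adelically, define
\[
u(n\,m(A,D)\,k)=|\det A/\det D|
\]
for $n\in N$ and $k$ in the standard maximal compact subgroup. The modulus
of $P$ is $u^2$. All our functions on $\GL_4$ are invariant under the
centre, and we identify subgroups of $\GL_4$ with their images in
$\PGL_4$.

The matrix $\epsilon=m(\delta,-\delta)$ has square $d_E$, so it makes
$F^4$ a two-dimensional vector space over $E$. Let
$H\simeq R_{E/F}\GL_2/\Gm$ be the image of its centralizer in $\GL_4$.
The diagonal blocks of an element of $H$ lie in $E$, and the other two
blocks lie in $Ej$. The group $B=H\cap P=M_HN_H$ is a Borel subgroup of
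$H$, with modulus $u$ and with $N_H\simeq E$. There is an exact sequence
\begin{equation}\label{eq:levi}
1\longrightarrow\Gm\xrightarrow{\ z\mapsto m(z,1)\ }M_H
\longrightarrow T\times T\longrightarrow1 .
\end{equation}
Direct multiplication gives
\[
\epsilon':=\xi\epsilon\xi^{-1}=\begin{pmatrix}0&d_E\\1&0\end{pmatrix},
\qquad
\xi H\xi^{-1}=\left\{\begin{pmatrix}A&d_EC\\C&A\end{pmatrix}\right\}.
\]
Hence $H_\xi:=H\cap\xi^{-1}P\xi$ is isomorphic to $G$, through
$g\mapsto\xi^{-1}m(g,g)\xi$.

\begin{lemma}\label{lem:orbits}
The group $H(F)$ has two orbits on $P(F)\bs\GL_4(F)$. They are
represented by $1$ and $\xi$, with stabilizers $B(F)$ and $H_\xi(F)$.
\end{lemma}

\begin{proof}
Identify $P(F)g$ with the plane $g^{-1}(F^2\oplus0)$. Either a plane is an
$E$-line, or each of its $F$-bases is an $E$-basis of $F^4$. The group
$H(F)$ is transitive on the planes of each kind. Finally, $F^2\oplus0$ is
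stable under $\epsilon$ and not under $\epsilon'$.
\end{proof}

For $b\in E^\times$ and $a\in E$ put $r(b,a)=m(b,1)\bar n(aj)\in H$. Since
$r(b,a)r(b',a')=r(bb',a\bar b'+a')$, these elements form a subgroup $R$,
with right-invariant form $(\det b)^{-2}db\,da$. Moreover,
\begin{equation}\label{eq:key}
\xi\,r(b,a)=\begin{pmatrix}2\delta b&-\delta\\0&1\end{pmatrix}\bar n(b+aj).
\end{equation}
In particular $H_\xi\cap R=1$. As $\dim H=7=\dim H_\xi+\dim R$,
multiplication $H_\xi\times R\to H$ is an open immersion.

\subsection{Measures and normalizations}\label{subsec:measures}
An $F$-rational top form $\omega$ defines local measures $|\omega|_v$,
formed with the self-dual measure of $F_v$. We use $dz/z$ on $\Gm$, and
$dx=dx_1dx_2$ on $E\simeq N_H$, where $x=x_1+x_2\delta$. On $T$ we use
the quotient $\omega_T$ of $dx/\det x$ by $dz/z$. These forms give one on
$M_H$ through \eqref{eq:levi}. Invariant top forms are unique up to
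$F^\times$. We may therefore scale the form on $H$, and then the form
$\omega_G$ on $G\simeq H_\xi$, so that at every place
\begin{align}
dh&=u(m)^{-1}\,dn\,dm\,da
 &&\text{for }h=nm\bar n(aj),\ n\in N_H,\ m\in M_H,\label{eq:bruhat}\\
dh&=|\det b|^{-2}\,dg\,db\,da
 &&\text{for }h=g\,r(b,a),\ g\in H_\xi.\label{eq:opencell}
\end{align}

Fix $\phi$ as in Theorem~\ref{thm:main}. Choose a finite set $S$ of
places, containing the archimedean ones, such that for $v\notin S$:
\begin{itemize}
\item $2d_E$ is a unit and $\psi_v$ has conductor $\oo_v$;
\item $\phi$ is fixed by $G(\oo_v)$;
\item $|\omega_G|_v$ gives $G(\oo_v)$ the volume
$q_v^{-3}\,\#G(\mathbb F_{q_v})=\zeta_v(2)^{-1}$.
\end{itemize}
Then $\xi\in\GL_4(\oo_v)$ for $v\notin S$, and
$\prod_{v\in S}|4d_E|_v=1$.

\emph{From now on each group carries the measure $|\omega|_v$ at
$v\in S$, and the measure giving its integral points volume $1$ at
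$v\notin S$.} With the product measures, put
\[
p(\phi)=\int_{[T]}\phi,\qquad \|\phi\|^2=\int_{[G]}|\phi|^2 .
\]
By definition $d\tau_G=\prod_v|\omega_G|_v$ and
$d\tau_T=\Lambda(1,\eta)^{-1}\prod_vL_v(1,\eta)|\omega_T|_v$. For
$v\notin S$, the measure $L_v(1,\eta)|\omega_T|_v$ gives $T(\oo_v)$
volume $1$. The trace form of $E$ has determinant $4d_E$ in the basis
$1,\delta$. Consequently
\begin{equation}\label{eq:conversion}
\begin{gathered}
p(\phi)=L^S(1,\eta)P_E(\phi),\qquad
\|\phi\|^2=\zeta^S(2)\langle\phi,\phi\rangle_{\mathrm{Tam}},\\
dt_v=|4d_E|_v^{1/2}L_v(1,\eta)\,|\omega_T|_v .
\end{gathered}
\end{equation}

Define $\kappa>0$ by
$\int_{[\Gm]}w(|z|)\,d^\times z=\kappa\int_0^\infty w(y)\,dy/y$. For
$v\in S$ let $\cT_v(s)=\int_{F_v^\times}e_v(z)|z|^s\,d^\times z$, where
$e_v$ is $\mathbf 1_{\oo_v}$ or the standard Gaussian. Then
$\zeta^S(s)\prod_{v\in S}\cT_v(s)$ is a global Tate integral, with residue
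$-\kappa$ at $s=0$ \cite[Main Theorem~4.4.1]{Tate}. Thus
\begin{equation}\label{eq:tate}
\lim_{s\to0}\ s\,\zeta^S(2s)\prod_{v\in S}\cT_v(2s)=-\frac\kappa2 .
\end{equation}

\section{The truncated period and the residue at $s=0$}\label{sec:first}

\subsection{Standard inputs}\label{subsec:inputs}
Let $I(\pi)$ be the smooth representation of $\GL_4(\A)$ unitarily induced
from $\pi\boxtimes\pi$. We realize it on functions $f$ on
$N(\A)M(F)\bs\GL_4(\A)$ such that $m\mapsto u(m)^{-1}f(mg)$ lies in
$\pi\boxtimes\pi$ for every $g$. For $f\in I(\pi)$ put
\[
\cE(g,s)=\sum_{\gamma\in P(F)\bs\GL_4(F)}(u^sf)(\gamma g).
\]

\medskip\noindent
\textbf{(S1) Continuation}
\cite[II.1.5, II.1.7, IV.1.8, IV.1.11]{MW95}; for sections that are not
$K$-finite, \cite[Theorem~2.2]{Lap08}.
The series converges absolutely for $\Re s>1$. It extends to a meromorphic
function of $s\in\mathbb C$ with values in the functions of uniform
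moderate growth, and it is holomorphic at $s=0$. Its constant term along
$P$ is
\[
\cE_P(\cdot,s)=u^sf+u^{-s}M(s)f,
\]
where $M(s)$ is the standard intertwining operator, viewed as a continuous
operator on $I(\pi)$.

\medskip\noindent
\textbf{(S2) The sign at the centre} \cite[Proposition~6.3]{KS88}.
We have $M(0)=-1$ on the $K$-finite vectors, and hence on $I(\pi)$.

\medskip\noindent
\textbf{(S3) Facts about $\GL_2$.}
By self-duality and multiplicity one, $\bar\phi\in\pi$ \cite{JL70}. The
other facts are those which give Theorem~\ref{thm:main} its meaning. The
function $L^S(s,\pi_E)$ is entire \cite{JL70}. The function
$L^S(s,\pi,\Ad)$ is meromorphic, and is finite and nonzero at $s=1$
\cite{GJ78,JS81}. The local $L$-values in the theorem are finite. Finally,
the matrix coefficient
\[
\beta_v(g)=\langle\pi_v(g)\phi_v,\phi_v\rangle_v/\langle\phi_v,\phi_v\rangle_v
\]
is integrable on $T(F_v)$. Indeed, either $T(F_v)$ is compact, or
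$T(F_v)\simeq F_v^\times$ and $\beta_v(t)\ll\min(|t|,|t|^{-1})^c$ for some
$c>0$ \cite[\S2.5]{MV10}.

\begin{remark}
For orientation, we recall the reason for (S2), which is the analogue of
the vanishing of the classical Eisenstein series at $\frac12$. By
\cite{Sh81}, the Whittaker coefficient of $\cE(\cdot,s)$ is
$W(f,s)/L^S(1+2s,\pi\times\pi)$, with $W$ entire in $s$ and
$W(\cdot,0)\ne0$. The denominator has a simple pole at $s=0$, so the
functional equation $s\mapsto-s$ gives $W(M(0)f,0)=-W(f,0)$. The operator
$M(0)$ is a scalar because $I(\pi)$ is irreducible.
\end{remark}

\subsection{The section and the closed orbit}
For $v\in S$ choose $\Phi_v\in C_c^\infty(\mathrm M_2(F_v))$ with
\[
\Phi_v\ge0,\qquad\int_{E_v}\Phi_v(aj)\,da=1,
\]
and view it as a function on $\mathcal K_v=\bar n(\mathrm M_2(F_v))$. For
$v\notin S$ let $\Phi_v=1$ on $\mathcal K_v=\GL_4(\oo_v)$. Define
\begin{equation}\label{eq:section}
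f(n\,m(A,D)\,k)=\left|\frac{\det A}{\det D}\right|
\phi(A)\overline{\phi(D)}\prod_v\Phi_v(k_v)
\end{equation}
for $n\in N(\A)$ and $k\in\prod_v\mathcal K_v$, and let $f=0$ elsewhere.
This function is smooth because the $\Phi_v$ have compact support, and it
lies in $I(\pi)$ because $\bar\phi\in\pi$. We keep this $f$ from now on.

For $0<y_1\le y_2$ the set $B(F)\bs\{h\in H(\A):y_1\le u(h)\le y_2\}$ is
compact, since $[N_H]$, $[T]$, $F^\times\bs\A^1$ and $B(\A)\bs H(\A)$ are
compact. We may therefore define
\[
\cP(f')=\int_{B(F)\bs\{h\in H(\A)\,:\,0\le\log u(h)\le1\}}f'(h)\,dh,
\qquad f'\in I(\pi).
\]

\begin{lemma}\label{lem:closed}
Let $f'\in I(\pi)$ be fixed by $\GL_4(\oo_v)$ for all $v\notin S$, and let
$w\in L^1(\mathbb R_{>0},dy/y)$. Then, with absolute convergence,
\[
\int_{B(F)\bs H(\A)}f'(h)\,w(u(h))\,dh=\cP(f')\int_0^\infty w(y)\frac{dy}y .
\]
Moreover $\cP(f)=\frac\kappa2|p(\phi)|^2$.
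\end{lemma}

\begin{proof}
Use \eqref{eq:bruhat} at the places of $S$ and the Iwasawa decomposition
at the others. Since $[N_H]$ has volume $1$, the left side equals
\[
\int_{E_S}\int_{[M_H]}u(m)^{-1}f'(m\bar n(aj))\,
w\bigl(u(m)u(\bar n(aj))\bigr)\,dm\,da,
\]
where $E_S=\prod_{v\in S}E_v$. Replacing $m$ by $m(z,1)m$ multiplies
$u(m)$ by $|z|^2$ and does not change $u(m)^{-1}f'(m\bar n(aj))$.
Integrating first over the subgroup $\Gm$ in \eqref{eq:levi}, we obtain
\[
\int_0^\infty w(y)\frac{dy}y\cdot\frac\kappa2
\int_{E_S}\int_{[T\times T]}u(m)^{-1}f'(m\bar n(aj))\,dt_1\,dt_2\,da,
\qquad m=m(t_1,t_2).
\]
Taking for $w$ the indicator function of $0\le\log y\le1$ shows that the
second factor is $\cP(f')$. The same computation with $|f'|$ and $|w|$
proves absolute convergence. When $f'=f$, the last integrand is
$\phi(t_1)\overline{\phi(t_2)}\prod_{v\in S}\Phi_v(a_vj)$.
\end{proof}

\subsection{The first residue}
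The contribution of the open orbit is
\[
J(s)=\int_{H_\xi(F)\bs H(\A)}(u^sf)(\xi h)\,dh .
\]
It converges absolutely for $\Re s>1$ by Proposition~\ref{prop:euler},
whose proof is independent of this subsection.

\begin{proposition}\label{prop:first}
The function $J(s)$ extends meromorphically to $\mathbb C$, and
\[
\lim_{s\to0}sJ(s)=-\kappa\,|p(\phi)|^2 .
\]
\end{proposition}

\begin{proof}
\emph{1. The cusp.}
On $H(\A)$, the function $u$ and the usual height of $\GL_2(\A_E)$
transform in the same way under $B(\A)$. Their ratio is therefore bounded
above and below. By reduction theory for $\GL_2$ over $E$, we can fix $U$
so large that
\[
\mathcal C=B(F)\bs\{h\in H(\A):u(h)>U\}
\]
injects into $[H]$, with compact complement. The set $\mathcal C$ has
finite volume. Its points are represented by elements $m(z,1)\omega$,
where $\omega$ lies in a fixed compact set and $z\ge1$ is a real number
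embedded diagonally at the archimedean places.

\emph{2. The truncated period.}
Put
\[
\mathcal I(s)=\int_{[H]\smallsetminus\mathcal C}\cE(h,s)\,dh
+\int_{\mathcal C}(\cE-\cE_P)(h,s)\,dh .
\]
If a function $\varphi$ on $[\PGL_4]$ has uniform moderate growth, then
$(\varphi-\varphi_P)(m(z,1)\omega)$ is bounded, uniformly in $z$ and
$\omega$, by a continuous seminorm of $\varphi$. Indeed, $m(z,1)$ dilates
the abelian group $N$ by $z$, so each integration by parts in the Fourier
expansion along $N$ gains a factor $z^{-1}$; see
\cite[Lemma~I.2.10]{MW95}. By (S1), $\mathcal I(s)$ is therefore
meromorphic on $\mathbb C$ and holomorphic at $0$. The same holds for
$\cP(M(s)f)$, which is the integral of $u^s\cE_P-u^{2s}f$ over a compact
set.

\emph{3. Unfolding.}
The function integrated over $[H]$ in Step~2 is
\[
\cE(h,s)-\sum_{\gamma\in B(F)\bs H(F)}(\mathbf 1_{u>U}\,\cE_P)(\gamma h,s).
\]
For $\Re s>1$, Lemma~\ref{lem:orbits} and (S1) show that it equals
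\begin{multline*}
\sum_{\gamma\in H_\xi(F)\bs H(F)}(u^sf)(\xi\gamma h)\\
+\sum_{\gamma\in B(F)\bs H(F)}
\bigl(\mathbf 1_{u\le U}\,u^sf-\mathbf 1_{u>U}\,u^{-s}M(s)f\bigr)(\gamma h).
\end{multline*}
The first sum integrates to $J(s)$. To the second we apply
Lemma~\ref{lem:closed}, with $w(y)=\mathbf 1_{y\le U}\,y^s$ and with
$w(y)=\mathbf 1_{y>U}\,y^{-s}$. All three integrals converge absolutely,
and the result is \eqref{eq:MS}.

\emph{4. The residue.}
By Step~2, identity \eqref{eq:MS} continues $J(s)$ to $\mathbb C$.
Multiply it by $s$ and let $s\to0$. By (S2) and Lemma~\ref{lem:closed},
\[
\lim_{s\to0}sJ(s)=-\cP(f)+\cP(M(0)f)=-2\cP(f)=-\kappa\,|p(\phi)|^2 .
\qedhere
\]
\end{proof}

\section{The open orbit and its Euler product}\label{sec:second}

Define a function $\varphi_v$ on $\GL_4(F_v)$, supported on
$P(F_v)\mathcal K_v$, by
\[
\varphi_v(n\,m(A,D)\,k)=\left|\frac{\det A}{\det D}\right|
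\beta_v(D^{-1}A)\,\Phi_v(k),\qquad k\in\mathcal K_v,
\]
and put
\[
J_v(s)=\int_{H_\xi(F_v)\bs H(F_v)}(u^s\varphi_v)(\xi h)\,dh .
\]

\begin{proposition}\label{prop:euler}
For $\Re s>1$ the integral $J(s)$ converges absolutely, and
\[
J(s)=\|\phi\|^2\prod_vJ_v(s).
\]
\end{proposition}

\begin{proof}
We have
$\int_{[G]}\phi(xA)\overline{\phi(xD)}\,dx=\|\phi\|^2\prod_v\beta_v(D_v^{-1}A_v)$.
By \eqref{eq:section}, this gives
\[
\int_{[G]}(u^sf)(m(x,x)g)\,dx=\|\phi\|^2\prod_v(u^s\varphi_v)(g_v).
\]
Taking $g=\xi h$ and integrating over $H_\xi(\A)\bs H(\A)$ yields the
formula, provided that $J(s)$ converges absolutely.

Since $\phi$ is bounded, it suffices to prove convergence when $s$ is real
and $\phi$ is replaced by the constant function $1$. The computation above
is then valid by positivity, with $\beta_v=1$. The factors at $v\in S$ are
finite by \eqref{eq:localtate} below. By
Proposition~\ref{prop:unramified} for the trivial representation, the
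other factors are $1+O(q_v^{-s})$. Their product converges for $s>1$.
\end{proof}

\section{The local residue and the toric integral}\label{sec:local}

Let $v\in S$. Substituting \eqref{eq:key} and \eqref{eq:opencell} into the
definition of $J_v$ gives
\begin{equation}\label{eq:localtate}
J_v(s)=|4d_E|_v^{1+s}\int_{E_v^\times}
\beta_v(\delta b)\,\Psi(b,s)\,|\det b|^{s}\,\frac{db}{|\det b|},
\end{equation}
where
\[
\Psi(b,s)=\int_{E_v}\Phi_v(b+aj)\,u(\bar n(b+aj))^s\,da .
\]
The function $\Psi$ is continuous on $E_v\times\mathbb C$ and entire in
$s$. It vanishes for $b$ outside a fixed compact subset of $E_v$, and
$\Psi(0,0)=1$.

\begin{proposition}\label{prop:local}
For $v\in S$ the integral $J_v(s)$ converges absolutely and is holomorphic
in $\Re s>0$. Moreover,
\[
\lim_{s\to0^+}\frac{J_v(s)}{\cT_v(2s)}
=|4d_E|_v\int_{T(F_v)}\beta_v\,|\omega_T|_v .
\]
\end{proposition}

\begin{proof}
Choose measurably, for each $t\in T(F_v)$, a representative
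$\dot t\in E_v^\times$ lying in a fixed compact subset of
$E_v\smallsetminus\{0\}$. With $b=z\dot t$, the integral in
\eqref{eq:localtate} becomes
\[
\int_{T(F_v)}\beta_v(\delta t)\,|\det\dot t|^s
\left(\int_{F_v^\times}\Psi(z\dot t,s)\,|z|^{2s}\,d^\times z\right)|\omega_T|_v .
\]
Here $|\det\dot t|$ is bounded, $z$ is confined to a bounded set, and
$\beta_v$ is integrable by (S3). This proves the first assertion.

Let $s\to0^+$. Then $\cT_v(2s)\to\infty$, while for each $c>0$ the
difference $\cT_v(2s)-\int_{|z|\le c}|z|^{2s}d^\times z$ stays bounded.
Thus the mass of every ball $|z|\le c$ for the measure
$\cT_v(2s)^{-1}|z|^{2s}d^\times z$ tends to $1$. The inner integral
divided by $\cT_v(2s)$ is therefore bounded uniformly in $t$, and it tends
to $\Psi(0,0)=1$. Now apply dominated convergence and translate $t$ by
$\delta^{-1}$.
\end{proof}

\section{The unramified lattice count}\label{sec:unramified}

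Let $v\notin S$, with valuation ring $\oo$, uniformizer $\varpi$ and
residue cardinality $q$. Let $\lambda$ be the sum of the two Satake
parameters of $\pi_v$. Put $\eta_0=\eta_v(\varpi)=\pm1$ and
$Y=q^{-s-1/2}$. In the next proposition we also allow $\pi_v$ to be
trivial, so that $\beta_v=1$ and $\lambda=q^{1/2}+q^{-1/2}$.

\begin{proposition}\label{prop:unramified}
For $\Re s>0$,
\[
J_v(s)=\frac{1-Y^2}{1-qY^2}\cdot\frac{1+\lambda Y+Y^2}{1-\eta_0\lambda Y+Y^2}
=\frac{\zeta_v(2s)\,L_v(s+\frac12,\pi_E)}{L_v(2s+1,\pi,\Ad)} .
\]
\end{proposition}

\begin{proof}
The second equality follows from $q^{-2s}=qY^2$ and
\[
L_v(2s+1,\pi,\Ad)^{-1}=(1-Y^2)(1-\lambda Y+Y^2)(1+\lambda Y+Y^2).
\]
We prove the first. Since $|\beta_v|\le1$, all the sums below converge
absolutely for $\Re s>0$.

\emph{1. Reduction to lattices.}
Let $H'$ be the centralizer of $\epsilon'$ in $\GL_4(F_v)$. Since
$\xi\in\GL_4(\oo)$, conjugation by $\xi$ turns $J_v(s)$ into the integral
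of $u^s\varphi_v$ over $\GL_2(F_v)\bs H'$, where $\GL_2$ is embedded by
$A\mapsto m(A,A)$. The map $h\mapsto\Gamma=h\oo^4$ identifies
$H'/(H'\cap\GL_4(\oo))$ with the set of lattices in $F_v^2\oplus F_v^2$
that are stable under $\epsilon':(x,y)\mapsto(d_Ey,x)$. Indeed, such
lattices are free of rank two over $\oo[\epsilon']\simeq\oo_{E_v}$.

If $h=n\,m(A,D)\,k$, then $\Gamma$ meets the first summand in $A\oo^2$,
and its projection to the second is $\cL=D\oo^2$. The group $\GL_2(F_v)$
permutes the lattices $A\oo^2$ transitively, with stabilizers of volume
$1$. Hence $J_v(s)$ is the sum of the integrand over those $\Gamma$ that
meet the first summand in $\oo^2$.

A lattice with this intersection and with projection $\cL$ has the form
$\{(x,y):y\in\cL,\ x\in\theta(y)\}$ for a unique $\oo$-linear map
$\theta:\cL\to F_v^2/\oo^2$. It is stable under $\epsilon'$ exactly when
$\cL\supset\oo^2$ and $\theta$ comes from an endomorphism of
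$Q=\cL/\oo^2$ with $\theta^2=d_E$. Let $\rho(Q)$ be the number of such
endomorphisms, and write $\beta(\cL)=\beta_v(D^{-1})$. We have shown that
\begin{equation}\label{eq:lattices}
J_v(s)=\sum_{\cL\supset\oo^2}\rho(\cL/\oo^2)\,\beta(\cL)\,[\cL:\oo^2]^{-1-s}.
\end{equation}

Without the factor $\rho$, this is Hecke's generating series
\[
Z=\sum_{\cL\supset\oo^2}\beta(\cL)\,[\cL:\oo^2]^{-1-s}=\frac1{1-\lambda Y+Y^2}.
\]
Write $\cL=\varpi^{-n}\cL_0$, with $n\ge0$ and with $\cL_0/\oo^2$ a cyclic
$\oo$-module of order $q^k$. Then $\beta(\cL)=\beta(\cL_0)$ and
$Q\simeq\oo/\varpi^{n+k}\oplus\oo/\varpi^n$. In particular, the terms of
$Z$ with $n=0$ have sum $Z_0=(1-q^{-1}Y^2)Z$.

\emph{2. The inert case.}
Here $\theta$ makes $Q$ a module over the unramified valuation ring
$\oo_{E_v}$. This forces $Q\simeq\oo_{E_v}/\varpi^n$, so $k=0$ and
$\beta(\cL)=1$. For $n\ge1$,
\[
\rho(Q)=\frac{\#\GL_2(\oo/\varpi^n)}{\#(\oo_{E_v}/\varpi^n)^\times}
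=(1-q^{-1})q^{2n}.
\]
Therefore
$J_v(s)=1+(1-q^{-1})\sum_{n\ge1}(qY^2)^n=(1-Y^2)/(1-qY^2)$.

\emph{3. The split case.}
Here $d_E$ is the square of a unit, so $\theta$ amounts to an ordered
decomposition $Q=Q_+\oplus Q_-$. There are two decompositions with a zero
summand, or one if $Q=0$. They contribute $2Z-1$ to \eqref{eq:lattices}.

In any other decomposition $n\ge1$, and the summands are cyclic of orders
$q^{n+k}$ and $q^n$. Its stabilizer in $\operatorname{Aut}Q$ has order
$q^{2n+k}(1-q^{-1})^2$. If $k=0$, these decompositions form one orbit
under a group of order $q^{4n}(1-q^{-1})(1-q^{-2})$, so there are
$(1+q^{-1})q^{2n}$ of them. If $k>0$, they form two orbits under a group
of order $q^{4n+k}(1-q^{-1})^2$, so there are $2q^{2n}$. Thus
\[
J_v(s)=2Z-1+\frac{qY^2}{1-qY^2}\,\bigl(2Z_0-1+q^{-1}\bigr).
\]
Inserting $Z_0=(1-q^{-1}Y^2)Z$, we find
\[
(1-qY^2)J_v(s)=2(1-Y^4)Z-(1-Y^2)
=(1-Y^2)\,\frac{1+\lambda Y+Y^2}{1-\lambda Y+Y^2}.\qedhere
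\]
\end{proof}

The same series gives the familiar value of the unramified toric period.

\begin{corollary}\label{cor:unramified}
For $v\notin S$ we have
$\alpha_v^\#(\phi_v,\phi_v)=\langle\phi_v,\phi_v\rangle_v$.
\end{corollary}

\begin{proof}
Take $s=0$, so that $Y=q^{-1/2}$. The assertion is that
\[
\int_{T(F_v)}\beta_v\,dt_v
=\frac{1-\eta_0q^{-1}}{1+q^{-1}}\cdot
\frac{1+\lambda Y+Y^2}{1-\eta_0\lambda Y+Y^2}.
\]
The measure $dt_v$ gives $T(\oo)$ volume $1$. In the inert case
$T(F_v)=T(\oo)$, and both sides are $1$. In the split case $T(F_v)$ is
conjugate under $\GL_2(\oo)$ to the diagonal torus. The left side is then
$1+2\sum_{k\ge1}b_k$, where $b_k=\beta_v(\operatorname{diag}(\varpi^k,1))$,
and the series converges absolutely by (S3). There are $(1+q^{-1})q^k$
lattices $\cL_0$ of index $q^k$, so $Z_0=1+(1+q^{-1})\sum_{k\ge1}b_k$.
Hence the left side equals
\[
\frac{2Z_0-1+q^{-1}}{1+q^{-1}}
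=\frac{1-q^{-1}}{1+q^{-1}}\bigl(2(1+Y^2)Z-1\bigr),
\]
which is the right side.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Comparison of the residues}
By Propositions~\ref{prop:euler} and~\ref{prop:unramified}, for $\Re s>1$,
\[
J(s)=\|\phi\|^2\cdot\Bigl(\zeta^S(2s)\prod_{v\in S}\cT_v(2s)\Bigr)\cdot
\frac{L^S(s+\frac12,\pi_E)}{L^S(2s+1,\pi,\Ad)}\cdot
\prod_{v\in S}\frac{J_v(s)}{\cT_v(2s)} .
\]
Both sides are meromorphic in $\Re s>0$, by Propositions~\ref{prop:first}
and~\ref{prop:local} and (S3), so they agree there. Multiply by $s$ and
let $s\to0^+$. On the left use Proposition~\ref{prop:first}. On the right
use \eqref{eq:tate}, (S3), Proposition~\ref{prop:local}, and
$\prod_{v\in S}|4d_E|_v=1$. After division by $-\kappa\|\phi\|^2$, the
result is
\begin{equation}\label{eq:final}
\frac{|p(\phi)|^2}{\|\phi\|^2}
=\frac12\cdot\frac{L^S(\frac12,\pi_E)}{L^S(1,\pi,\Ad)}
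\prod_{v\in S}\int_{T(F_v)}\beta_v\,|\omega_T|_v .
\end{equation}
We have divided neither by the central value nor by a local toric period,
so \eqref{eq:final} also holds when some of these vanish.

\subsection{Passage to Tamagawa measures}
By \eqref{eq:conversion} and the definition of $\alpha_v^\#$,
\begin{align*}
\frac{|P_E(\phi)|^2}{\langle\phi,\phi\rangle_{\mathrm{Tam}}}
&=\frac{\zeta^S(2)}{L^S(1,\eta)^2}\cdot\frac{|p(\phi)|^2}{\|\phi\|^2},\\
\int_{T(F_v)}\beta_v\,|\omega_T|_v
&=|4d_E|_v^{-1/2}\,
\frac{\zeta_v(2)\,L_v(\frac12,\pi_E)}{L_v(1,\pi,\Ad)\,L_v(1,\eta)^2}\cdot
\frac{\alpha_v^\#(\phi_v,\phi_v)}{\langle\phi_v,\phi_v\rangle_v}.
\end{align*}
Combine these with \eqref{eq:final}. The factors $|4d_E|_v^{-1/2}$ for
$v\in S$ have product $1$, and the local $L$-factors complete the partial
$L$-functions. This gives the formula of Theorem~\ref{thm:main} with the
product taken over $S$. By Corollary~\ref{cor:unramified}, the remaining
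factors equal $1$. \qed

\begin{thebibliography}{MaW09}

\bibitem[GJ78]{GJ78}
S. Gelbart and H. Jacquet,
\emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem[Jac86]{Jac86}
H. Jacquet, \emph{Sur un r\'esultat de Waldspurger},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 185--229.

\bibitem[JL70]{JL70}
H. Jacquet and R. P. Langlands, \emph{Automorphic Forms on $\GL(2)$},
Lecture Notes in Math. 114, Springer, 1970.

\bibitem[JLR99]{JLR99}
H. Jacquet, E. Lapid and J. Rogawski, \emph{Periods of automorphic forms},
J. Amer. Math. Soc. \textbf{12} (1999), 173--240.

\bibitem[JS81]{JS81}
H. Jacquet and J. A. Shalika,
\emph{On Euler products and the classification of automorphic representations I},
Amer. J. Math. \textbf{103} (1981), 499--558.

\bibitem[KS88]{KS88}
C. D. Keys and F. Shahidi,
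\emph{Artin $L$-functions and normalization of intertwining operators},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 67--89.

\bibitem[Lap08]{Lap08}
E. Lapid, \emph{A remark on Eisenstein series},
in: Eisenstein Series and Applications, Progr. Math. 258,
Birkh\"auser, 2008, 239--249.

\bibitem[MaW09]{MaW09}
K. Martin and D. Whitehouse,
\emph{Central $L$-values and toric periods for $\GL(2)$},
Int. Math. Res. Not. IMRN (2009), no.~1, 141--191.

\bibitem[MOY]{MOY}
N. Matringe, O. Offen and C. Yang,
\emph{Intertwining periods, $L$-functions and local-global principles for
distinction of automorphic representations}, arXiv:2509.00441.

\bibitem[MV10]{MV10}
P. Michel and A. Venkatesh, \emph{The subconvexity problem for $\GL_2$},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 171--271.

\bibitem[MW95]{MW95}
C. M{\oe}glin and J.-L. Waldspurger,
\emph{Spectral Decomposition and Eisenstein Series},
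Cambridge Tracts in Math. 113, Cambridge University Press, 1995.

\bibitem[Sak19]{Sak19}
Y. Sakellaridis,
\emph{Beyond endoscopy for the relative trace formula II: global theory},
J. Inst. Math. Jussieu \textbf{18} (2019), 347--447.

\bibitem[Sh81]{Sh81}
F. Shahidi, \emph{On certain $L$-functions},
Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem[SX24]{SX24}
M. Suzuki and H. Xue,
\emph{Linear intertwining periods and epsilon dichotomy for linear models},
Math. Ann. \textbf{388} (2024).

\bibitem[Tat67]{Tate}
J. Tate, \emph{Fourier analysis in number fields, and Hecke's zeta-functions},
in: Algebraic Number Theory (Brighton, 1965), Thompson, 1967, 305--347.

\bibitem[Wal85]{Wal85}
J.-L. Waldspurger,
\emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre
de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

\bibitem[Wen]{Wen}
J. Wen, \emph{Waldspurger's formula via a prehomogeneous zeta integral on
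$F^2\otimes\bigwedge^2F^4$}, arXiv:1510.07334.

\bibitem[YZZ13]{YZZ13}
X. Yuan, S.-W. Zhang and W. Zhang,
\emph{The Gross--Zagier Formula on Shimura Curves},
Ann. of Math. Stud. 184, Princeton University Press, 2013.

\end{thebibliography}

\end{document}
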